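\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Separating chambers by Thom classes]{Separating the Chambers of the Moment Polytope by Thom Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $T$ act on a compact connected symplectic manifold $M$ with
moment map $\Phi$, and let $I_p$ be the kernel of the Kirwan map at a
regular value $p$. Goldin, Holm and Jeffrey used the residue formula to
show that $I_p$ determines the chamber of $p$ when the fixed points are
isolated. We give a short proof without residues, which needs no
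hypothesis on the fixed points. The class that separates two chambers
vanishes on one reduced space and is Poincar\'e dual to a nonempty
symplectic suborbifold of the other.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold on which a
torus $T$ acts with moment map
$$
\Phi:M\longrightarrow\ft^*.
$$
Thus for $\xi\in\ft$ the function $\Phi^\xi=\langle\Phi,\xi\rangle$
satisfies $d\Phi^\xi=\omega(X_\xi,\cdot)$, where $X_\xi$ is the vector
field of $\xi$. Over a regular value $p$ all stabilizers are finite, so
the {\em reduced space} $M_p=\Phi^{-1}(p)/T$ is a symplectic orbifold,
whose symplectic form we call $\omega_p$. With rational coefficients,
restriction to the level set defines the {\em Kirwan map}
$$
\kappa_p:H_T^*(M)\longrightarrow H_T^*(\Phi^{-1}(p))\cong H^*(M_p),
$$
which is onto \cite{Ki}. We are concerned with the way in which the ideal
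$$
I_p=\ker\kappa_p
$$
depends on $p$.

There are several descriptions of this ideal for a fixed $p$. The residue
formula of Jeffrey and Kirwan \cite{JK} determines it through intersection
pairings. Tolman and Weitsman \cite{TW} found generators in terms of
restrictions to the fixed points, and Goldin \cite{Go} related these to
the walls of the moment polytope. For the Grassmannians of $2$-planes,
Buchstaber and Terzi\'c \cite{BuTe} have recently expressed the relations
in terms of the walls that bound the chamber of $p$.

Here the {\em moment polytope} is $\Delta=\Phi(M)$ \cite{At,GS82}, and its
{\em chambers} are the connected components of the set of regular values
in $\Delta$. They are open in $\ft^*$. The change in $M_p$ and in its
pairings between adjacent chambers is described in \cite{GS89,GK,Ma}.
Goldin, Holm and Jeffrey \cite[Theorem 1.1]{GHJ} proved a global statement:
if the fixed points are isolated, then $I_p\neq I_q$ exactly when $p$ and
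$q$ lie in different chambers. The purpose of this note is to give a
simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{th:main}
Let $M$ be a compact connected Hamiltonian $T$-manifold, with arbitrary
fixed point set, and let $p,q\in\Delta$ be regular values of its moment
map. If $p$ and $q$ lie in the same chamber, then $I_p=I_q$. If they lie
in different chambers, then neither of $I_p$ and $I_q$ contains the other.
\end{theorem}

\begin{rem}
For $p\notin\Delta$ the ideal $I_p$ is all of $H_T^*(M)$, whereas
$1\notin I_q$ for $q\in\Delta$. So the ideals distinguish the chambers
among all regular values, provided that the complement of $\Delta$ is
counted as one more chamber. This complement is connected unless
$\dim T=1$.
\end{rem}

Our plan is that of \cite{GHJ}: find a wall of the chamber of $p$ whose
hyperplane separates $p$ from $q$, and use Morse theory to build a class
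that vanishes on the side of $q$. The difficulty is to show that this class
survives at $p$. In \cite{GHJ} the class is attached to a carefully
selected fixed point over the wall, and a cone in $\ft$ is chosen so that
only one term of the multi-dimensional residue formula remains. We attach
the class instead to the whole critical manifold over the wall, as the
Thom class of its positive normal disc bundle. This disc bundle is
symplectic. Hence, near the wall, the class is dual to a symplectic
suborbifold of the reduced space, and it is nonzero for the familiar reason
that symplectic volume is positive.

Fixed points of $T$ play no part in this argument, and it uses no
localization, residue or wall-crossing formula. Besides the Thom class, it
needs two classical properties of the Morse--Bott functions $\Phi^\xi$.
The extension of a Thom class from a sublevel set is a standard device
\cite{AB,Ki,TW,Go}, and crossing walls along a generic line goes back at
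least to \cite{GK,Ma}. Knutson \cite{Kn} has used Morse strata to obtain
positivity in a different problem, that of computing
Duistermaat--Heckman measures.

\section{Background}

This section contains only standard material. Write $\ft_x$ for the Lie
algebra of the stabilizer of $x\in M$. Since $M$ is compact, only finitely
many subalgebras $\ft_x$ occur. The moment map equation shows that $x$ is
critical for $\Phi^\xi$ if and only if $\xi\in\ft_x$, and so is critical
for $\Phi$ if and only if $\ft_x\neq0$. It also shows that
$\ker d\Phi_x$ is the symplectic complement of the tangent space to the
orbit of $x$.

\subsection{Thom classes}\label{se:thom}
Let $U$ be a $T$-manifold and $D$ an invariant submanifold, closed as a
subset of $U$, with oriented normal bundle. We denote by
$\tau_D\in H_T^*(U)$ the image of the equivariant Thom class in
$H_T^*(U,U\setminus D)$. If $D$ is a symplectic submanifold, its normal
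bundle is the symplectic complement $(TD)^\omega$, and we orient it by
$\omega$. We use three properties; see \cite[\S6]{BT} and
\cite[Chapter 10]{GS99}.
\begin{enumerate}
\item[(T1)] The class $\tau_D$ restricts to zero on $U\setminus D$.
\item[(T2)] If $Z\subset U$ is an invariant submanifold transverse to $D$,
then $\tau_D|_Z=\tau_{D\cap Z}$.
\item[(T3)] Let $T$ act locally freely on a compact manifold $Z$, and let
$Y$ be a closed invariant submanifold. Suppose that $Z/T$, $Y/T$ and the
normal bundle of $Y$ are compatibly oriented. Then
$\tau_Y\in H^*_T(Z)\cong H^*(Z/T)$ satisfies
$$
\int_{Z/T}\tau_Y\,\eta=\int_{Y/T}\eta
\qquad\text{for all }\eta\in H^*(Z/T;\mathbb{R}).
$$
\end{enumerate}
In (T3), integrals are computed on slices and divided by the order of the
stabilizer. The proof is the one for manifolds. Represent $\tau_Y$ by a
closed basic form supported in a tubular neighborhood of $Y$, with integral
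$1$ on each fiber. On that neighborhood $\eta$ is the pullback of its
restriction to $Y/T$, and Fubini's theorem applies.

\subsection{Equivariant Morse theory}\label{se:morse}
Fix an invariant almost complex structure compatible with $\omega$, and
give $M$ the associated metric. For any $\xi\in\ft$, the function
$f=\Phi^\xi$ is Morse--Bott \cite{At,GS82}. Its critical set has finitely
many components. Each component $N$ is a compact invariant symplectic
submanifold, and there is a splitting
\begin{equation}\label{eq:split}
TM|_N=TN\oplus\nu^+\oplus\nu^-
\end{equation}
into invariant complex subbundles, with the Hessian of $f$ positive
definite on $\nu^+$ and negative definite on $\nu^-$.

\begin{theorem}[Atiyah--Bott \cite{AB}, Kirwan \cite{Ki}]\label{th:extend}
For every regular value $a$ of $f$, the restriction
$H_T^*(M)\to H_T^*(\{f<a\})$ is surjective.
\end{theorem}

We recall the reason; see also \cite{TW}. Let $M^-\subset M^+$ be the
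sublevel sets just below and just above a critical value. The Thom
isomorphism identifies $H_T^*(M^+,M^-)$, up to shifts in degree, with the
sum of the groups $H_T^*(N)$ over the components $N$ at that level.
Restriction to $N$ then becomes multiplication by the equivariant Euler
class of $\nu^-$. This class is not a zero divisor, because a subtorus
fixes $N$ pointwise and fixes no nonzero vector of $\nu^-$
\cite[Proposition 13.4]{AB}. So $H_T^*(M^+,M^-)\to H_T^*(M^+)$ is
injective, and by exactness $H_T^*(M^+)\to H_T^*(M^-)$ is onto. Now pass
the critical values one at a time.

The second fact is a step in the proof of the convexity theorem. It is
where the connectedness of $M$ enters.

\begin{theorem}[Atiyah \cite{At}, Guillemin--Sternberg \cite{GS82}]
\label{th:max}
Every local maximum of $f$ is a global maximum. In particular,
$\nu^+\neq0$ whenever $f(N)<\max f$.
\end{theorem}

\section{The Main Theorem and its Proof}

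We first treat two values in one chamber.

\begin{prop}\label{pr:same}
The ideal $I_p$ is constant as $p$ ranges over a chamber.
\end{prop}

\begin{proof}
Over an open ball $B$ of regular values, $\Phi$ is a proper invariant
submersion. Lifting the radii of $B$ horizontally, for the invariant
metric, trivializes it equivariantly. Hence for each $p\in B$ the inclusion
$\Phi^{-1}(p)\subset\Phi^{-1}(B)$ is an equivariant homotopy equivalence,
and $I_p$ is the kernel of $H_T^*(M)\to H_T^*(\Phi^{-1}(B))$. So $I_p$ is
locally constant.
\end{proof}

We may therefore write $I_C$ for the ideal of a chamber $C$. The rest of
Theorem~\ref{th:main} is the following statement, applied to the two
chambers in both orders.

\begin{prop}\label{pr:different}
If $C$ and $C'$ are different chambers, then there is a class
$\alpha\in I_{C'}$ with $\alpha\notin I_C$.
\end{prop}

The proof has three steps: we find a wall, place a symplectic disc bundle
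over it, and evaluate the Thom class of that bundle.

\begin{lemma}\label{le:wall}
There are a point $q\in C'$, a nonzero $\xi\in\ft$, a critical point $x$ of
$\Phi^\xi$, and an open ball $B$ centered at $\Phi(x)$ such that, with
$c=\Phi^\xi(x)$,
$$
\langle q,\xi\rangle<c
\qquad\text{and}\qquad
B^+:=\{v\in B:\langle v,\xi\rangle>c\}\subset C.
$$
\end{lemma}

\begin{proof}
Pick one nonzero vector from each nonzero subalgebra $\ft_x$, and call the
resulting finite set $\Xi$. Let $\cH$ be the finite set of hyperplanes
$\{v:\langle v,\xi\rangle=c\}$, where $\xi\in\Xi$ and $c$ is a critical
value of $\Phi^\xi$. Every critical value of $\Phi$ lies on a member of
$\cH$.

Choose $q\in C'$, and then $p\in C$, on no member of $\cH$. We also require
$p$ to avoid the finitely many proper affine subspaces spanned by $q$ and
an intersection of two different members of $\cH$. Then no point of the
segment $[p,q]$ lies on two members of $\cH$.

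Since $C\neq C'$, the segment contains a critical value of $\Phi$. Let $w$
be the one nearest to $p$, so that $[p,w)\subset C$. Write $w=\Phi(x)$ with
$\ft_x\neq0$, take $\xi\in\Xi\cap\ft_x$, and put $c=\Phi^\xi(x)$. The
hyperplane $\{v:\langle v,\xi\rangle=c\}$ belongs to $\cH$ and contains
$w$, but it contains neither $p$ nor $q$. After changing the signs of $\xi$
and $c$ if necessary, we have $\langle q,\xi\rangle<c<\langle p,\xi\rangle$.
Let $B$ be a ball about $w$ that meets no other member of $\cH$. Then $B^+$
is a connected set of regular values that meets $[p,w)$, so $B^+\subset C$.
\end{proof}

\begin{lemma}\label{le:disc}
Let $x$ be a critical point of $f=\Phi^\xi$ with $c=f(x)<\max f$. There are
a regular value $a>c$ of $f$ and an invariant symplectic submanifold $D$ of
$U=\{f<a\}$, closed in $U$, such that $f\geq c$ on $D$ and $x$ is a limit
of points of $D$ at which $f>c$.
\end{lemma}

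\begin{proof}
Let $N$ be the critical component through $x$. By Theorem~\ref{th:max} its
bundle $\nu^+$ is nonzero. The exponential map embeds a small closed disc
bundle of $\nu^+$ equivariantly in $M$; call the image $E$. Along $N$ the
tangent bundle of $E$ is $TN\oplus\nu^+$, which is complex and hence
symplectic. Moreover, the Hessian of $f$ is positive definite on $\nu^+$.
So if the radius is small enough, $E$ is symplectic and $f>c$ on
$E\setminus N$.

Choose a regular value $a$ with $c<a<\min_{\partial E}f$, and set
$D=E\cap U$. This set is closed in $U$ because $E$ is compact, and it is a
submanifold without boundary because it misses $\partial E$. It contains a
neighborhood of $x$ in $E$, and $x$ is a limit of points of $E\setminus N$
because $\nu^+\neq0$.
\end{proof}

\begin{lemma}\label{le:volume}
Let $U\subset M$ be an invariant open set, let $D$ be an invariant
symplectic submanifold that is closed in $U$, and let $\alpha\in H_T^*(M)$
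satisfy $\alpha|_U=\tau_D$. If $r$ is a regular value of $\Phi$ with
$\Phi^{-1}(r)\subset U$, then
$$
\alpha\in I_r\quad\Longleftrightarrow\quad r\notin\Phi(D).
$$
\end{lemma}

\begin{proof}
Put $Z=\Phi^{-1}(r)$ and $Y=D\cap Z$. If $Y$ is empty, then $\alpha|_Z=0$
by (T1). Suppose that $Y$ is not empty. At $z\in Y$ the space $T_zD$
contains the tangent space to the orbit, so
$$
(T_zD)^\omega\subset\ker d\Phi_z=T_zZ.
$$
As $T_zM=T_zD\oplus(T_zD)^\omega$, it follows that $D$ is transverse to
$Z$. Thus $r$ is a regular value of the moment map $\Phi|_D$. The reduced
space $D_r=Y/T$ is then a nonempty compact symplectic suborbifold of $M_r$,
say of dimension $2k$, and its symplectic normal bundle is induced by
$(TD)^\omega$. In particular, the symplectic orientations are compatible.
By (T2) and (T3),
\begin{equation}\label{eq:volume}
\int_{M_r}\kappa_r(\alpha)\,[\omega_r]^k=\int_{D_r}\omega_r^k>0.
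\end{equation}
Therefore $\kappa_r(\alpha)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:different}]
Take $q,\xi,x,c$ and $B$ from Lemma~\ref{le:wall}, and let $f=\Phi^\xi$.
Since $\emptyset\neq B^+\subset C\subset\Delta$, we have $c<\max f$. So
Lemma~\ref{le:disc} provides $D\subset U=\{f<a\}$, and by
Theorem~\ref{th:extend} the class $\tau_D$ extends to a class
$\alpha\in H_T^*(M)$.

Choose $y\in D$ with $f(y)>c$, so close to $x$ that $r=\Phi(y)$ lies in
$B$. Then $r\in B^+\subset C$, and
$$
\langle q,\xi\rangle<c<\langle r,\xi\rangle<a.
$$
Hence $\Phi^{-1}(q)$ and $\Phi^{-1}(r)$ both lie in $U$. We have
$r\in\Phi(D)$ by construction, and $q\notin\Phi(D)$ because $f\geq c$ on
$D$. Lemma~\ref{le:volume} gives $\alpha\in I_q=I_{C'}$ and
$\alpha\notin I_r=I_C$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Applications of the main theorem}

\subsection{Counting chambers, and their convexity}
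By Theorem~\ref{th:main}, the number of chambers of any compact connected
Hamiltonian $T$-manifold equals the number of proper ideals among the
$I_p$. The proof did not assume that chambers are convex. In fact it
recovers this known property, for which see \cite{GLS,Liu}.

\begin{corollary}
The closure of each chamber $C$ is convex.
\end{corollary}

\begin{proof}
Choose $p,q\in C$ in general position, as in the proof of
Lemma~\ref{le:wall}. Such pairs are dense in $C\times C$. The hypothesis
$C\neq C'$ served only to produce a critical value on $[p,q]$. If this
segment contained one, the proof of Proposition~\ref{pr:different} would
therefore give $r\in C$ with $I_r\neq I_q$, contrary to
Proposition~\ref{pr:same}. So $[p,q]\subset C$, and we pass to limits.
\end{proof}

\subsection{Relation to wall-crossing}
The suborbifold $D_r$ is a familiar object. For $r$ near a generic point
$w$ of the wall $\Phi(N)$, it is the bundle of weighted projective spaces
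formed from $\nu^+$ over the reduction of $N$ at $w$. This is the locus
created when the wall is crossed in the direction of increasing $f$;
compare \cite{GS89,Ma}. Since $\alpha$ vanishes on the other side, the left
side of \eqref{eq:volume} is the jump of a pairing across the wall. The
formula of Guillemin--Kalkman \cite{GK} and Martin \cite{Ma} computes such
jumps by a residue. For our class the jump is a symplectic volume, so it is
known to be nonzero without being computed.

\subsection{An example with non-isolated fixed points}
Let the circle act on $V=V_0\oplus\dots\oplus V_s$ with weight $a_j$ on the
nonzero Hermitian space $V_j$, where $a_0<\dots<a_s$. On $M=\PP(V)$, with a
suitably normalized Fubini--Study form, the moment map is
$$
\Phi([z_0:\dots:z_s])=\frac{\sum_j a_j|z_j|^2}{\sum_j|z_j|^2}.
$$
The fixed components are the $\PP(V_j)$, and the chambers are the intervals
$(a_{j-1},a_j)$. Let $\alpha_j$ be the Thom class of
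$\PP(V_j\oplus\dots\oplus V_s)$, whose moment image is $[a_j,a_s]$. For a
regular value $r\in\Delta$, Lemma~\ref{le:volume} with $U=M$ shows that
$\alpha_j\in I_r$ if and only if $r<a_j$. The chamber of $r$ is thus read
off from the least $j$ for which $\alpha_j\in I_r$.

\end{document}
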